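\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\Large Field-dependent BRST formulations with arbitrary parameters:\\ their equivalence and the actions they connect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finite field-dependent BRST (FFBRST) transformations can be defined by integrating an infinitesimal transformation or by a one-step substitution. We compare the two formulations for arbitrary parameters and any number $N$ of anticommuting BRST differentials. They give the same transformations and Jacobians if the infinitesimal parameter may depend on the flow variable. Without this freedom the equivalence fails already in Yang-Mills theory, and for $N=1$ we find exactly when it holds. We then solve the compensation equation in general: two path-integral weights are connected if and only if their difference is a sum of exact terms. Finally, we show that a local action can be taken to a different local action only if a nonzero linear combination of the differentials leaves it invariant. In Yang-Mills theory this gives a complete classification for every $N$.
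\end{abstract}

\maketitle

\section{Introduction}

BRST symmetry \cite{brs,tyu} controls the gauge dependence of a quantized gauge theory. When its anticommuting parameter depends on the fields, an invariant action stays unchanged but the path integral measure acquires a Jacobian. This Jacobian can take one effective action into another.

Joglekar and Mandal \cite{jm} constructed finite field-dependent BRST (FFBRST) transformations by integrating an infinitesimal transformation along a variable $\kappa$. Lavrov and Lechtenfeld \cite{ll} instead inserted an arbitrary odd functional $\lambda$ into the BRST transformation in one step, and found the Jacobian $(1+s\lambda)^{-1}$. Upadhyay and Mandal \cite{um} argued that the two formulations are equivalent, by showing that both connect the $R_\xi$ gauges of Yang-Mills (YM) theory with the same parameter.

Both formulations have been developed further. Composition laws and Lie equations were studied in the field-antifield formalism \cite{blt1,bbl}. For BRST-antiBRST symmetry the Jacobian is given by a $2\times2$ determinant \cite{blt2,mr1,mr2}, and analogous formulae hold for more differentials \cite{urm,resh}. The compensation equation, which asks for a parameter with a prescribed Jacobian, has been solved for changes of the gauge fixing \cite{ll,blt1,blt2,mr1,resh}. The closest work to ours is that of Moshin and Reshetnyak \cite{mr2}. They computed the BRST-antiBRST Jacobian for arbitrary parameters, and observed that its contribution to the action is in general not a BRST-antiBRST change of gauge. To our knowledge, the contributions that can arise have not been determined.

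In this paper we consider $N$ anticommuting differentials $s_a$ with arbitrary parameters, and obtain the following results.
\begin{enumerate}
\item Every invertible one-step transformation is an FFBRST flow with a $\kappa$-dependent infinitesimal parameter, and conversely. The Jacobians agree (Theorem \ref{t1}).
\item With the $\kappa$-independent parameters used in \cite{um} this is false. For $N=1$ we give a necessary and sufficient condition, and show that two such flows always suffice (Theorem \ref{t2}).
\item Two weights $w$ and $w'$ are connected if and only if $w-w'=s_a\rho^a$ for some functionals $\rho^a$. The connecting FFBRST parameter is explicit (Theorem \ref{t3}).
\item A local action is connected to no other local action unless it is invariant under a nonzero combination $c^as_a$ (Theorem \ref{t4}).
\item In YM theory, two distinct local actions of ghost number zero are connected if and only if each is a BRST or an anti-BRST gauge fixing of the same classical action. A corresponding statement holds for all $N$ (Theorem \ref{t5}).
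\end{enumerate}
The determinant formula is known, and so in essence is the passage from a flow to a one-step transformation. For $N=1$ and BRST invariant actions, Theorem \ref{t3} is essentially the result of \cite{ll}. Our proofs adapt Moser's deformation of volume forms \cite{moser}, the independence of products of local functionals \cite{fr}, and the usual argument for BRST doublets \cite{bbh}.

Sec.~II sets up the two formulations and Sec.~III compares them. Sec.~IV determines which actions they connect. Sec.~V treats YM theory, and Sec.~VI contains our conclusions.

\section{FFBRST transformations with $N$ parameters}

We first fix the class of functionals. A configuration $\phi$ consists of smooth, compactly supported fields $\phi^i(x)$ on $\mathbb R^d$. They take even or odd values in a finitely generated complex Grassmann algebra, and their body (numerical part) is real. A functional assigns to each configuration an element of the same algebra, smoothly and compatibly with homomorphisms of Grassmann algebras. It may be nonlocal. An even functional, or a matrix of them, is invertible exactly when its body is invertible at every configuration.

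We make two assumptions.
\begin{itemize}
\item[(A1)] The operators $s_1,\dots,s_N$ are odd left derivations with $s_as_b+s_bs_a=0$ off shell. They act locally on the fields, commute with translations, and preserve the measure.
\item[(A2)] The fields have integer degrees $\nu_i\ge0$, and $s_a\phi^i$ is homogeneous of degree $\nu_i+1$.
\end{itemize}
In YM theory the gauge and matter fields have degree $0$, the ghost and antighost degree $1$, and the auxiliary field degree $2$. With $(\sigma_tF)[\phi]=F[t^{\nu_i}\phi^i]$, assumption (A2) gives
\begin{equation}
\sigma_t\,s_a=t\,s_a\,\sigma_t,\qquad\text{in particular}\quad \sigma_0\,s_a=0. \label{scale}
\end{equation}

For constant odd $\theta^a$, define $g_\theta$ by $F[g_\theta\phi]=(e^{\theta^as_a}F)[\phi]$. Then $g_\theta g_{\theta'}=g_{\theta+\theta'}$, and the left derivative $\partial/\partial\theta^a$ acts on $e^{\theta^bs_b}F$ as $s_a$. The \emph{one-step transformation} with odd functional parameters $\lambda^a$ is $\phi\to g_{\lambda[\phi]}\phi$. It acts on functionals as the algebra homomorphism
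\begin{equation}
T_\lambda F=\sum_{k=0}^N\frac1{k!}\,\lambda^{a_k}\cdots\lambda^{a_1}\,s_{a_1}\cdots s_{a_k}F. \label{T}
\end{equation}
For $N=1$ this is $F+\lambda\,sF$, as in \cite{ll}. We write a dot for $d/d\kappa$. The chain rule gives
\begin{equation}
s_aT_\lambda F=(M_\lambda)_a{}^b\,T_\lambda s_bF,\qquad
\frac{d}{d\kappa}T_{\lambda(\kappa)}F=\dot\lambda^a\,T_{\lambda(\kappa)}s_aF,\qquad
(M_\lambda)_a{}^b\equiv\delta_a^b+s_a\lambda^b. \label{chain}
\end{equation}
The group law of $g_\theta$ and (\ref{chain}) give
\begin{equation}
T_\mu T_\lambda=T_{\mu*\lambda},\qquad \mu*\lambda=\mu+T_\mu\lambda,\qquad M_{\mu*\lambda}=M_\mu\,T_\mu M_\lambda. \label{group}
\end{equation}

We call $\lambda$ \emph{admissible} if $M_\lambda$ is invertible. The admissible parameters form a group. Indeed, the equation $\mu*\lambda=0$ reads $\mu^a(M_\lambda)_a{}^b=-\lambda^b+O(\mu^2)$. It is solved by iteration from $\mu=0$, and the iteration terminates because any product of $N+1$ of the $\lambda^a$ vanishes. The solution is admissible by (\ref{group}), so every element has a left inverse.

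The Jacobian of the one-step transformation is \cite{ll,blt2,mr2,urm,resh}
\begin{equation}
J_\lambda=(\det M_\lambda)^{-1}. \label{J}
\end{equation}
Here is a short derivation for finitely many variables. On the space of pairs $(\phi,\theta)$ consider the maps
\[
\gamma(\phi,\theta)=(g_\theta\phi,\theta),\qquad
\alpha(\phi,\theta)=(\phi,\theta+\lambda[g_\theta\phi]),\qquad
\beta(\phi,\theta)=(g_{\lambda[\phi]}\phi,\theta+\lambda[\phi]).
\]
They obey $\gamma\circ\alpha=\beta\circ\gamma$, and their Jacobi matrices are block triangular. The Berezinian of $\gamma$ is $1$ by (A1). At $\theta=0$, that of $\alpha$ is $(\det M_\lambda)^{-1}$ and that of $\beta$ is $J_\lambda$. This proves (\ref{J}), and also shows that the Jacobi matrix of the transformation is invertible only for admissible $\lambda$. In the continuum we take (\ref{J}) as the definition of the Jacobian.

A \emph{weight} is an invertible even functional, such as $w=e^{iS}$. The change of variables takes the integrand ${\cal D}\phi\,w$ to ${\cal D}\phi\,(\lambda\cdot w)$, where
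\begin{equation}
\lambda\cdot w\equiv J_\lambda\,T_\lambda w .
\end{equation}
By (\ref{group}) this is a group action. We call two weights, or the corresponding actions, \emph{connected} if $\lambda\cdot w=w'$ for an admissible $\lambda$. This relation is the compensation equation.

The \emph{FFBRST flow} \cite{jm} with odd infinitesimal parameters $\Theta'^a(\kappa)$, smooth on $0\le\kappa\le1$, is defined by
\begin{equation}
\frac{d\phi^i(\kappa)}{d\kappa}=\big(\Theta'^a(\kappa)\,s_a\phi^i\big)[\phi(\kappa)],\qquad \phi(0)=\phi. \label{flow}
\end{equation}
Its Jacobian is obtained by integrating the divergence of this vector field,
\begin{equation}
J(\kappa)=\exp\Big(-\int_0^\kappa d\kappa'\,\big(s_a\Theta'^a(\kappa')\big)[\phi(\kappa')]\Big). \label{Jflow}
\end{equation}

\section{Comparison between the two formulations}

\subsection{General infinitesimal parameters}

We begin by integrating (\ref{flow}). Let $\phi(\kappa)$ be a solution, and put $\lambda^a(\kappa)=\int_0^\kappa d\kappa'\,\Theta'^a(\kappa')[\phi(\kappa')]$. For any $F$, the two contributions to the $\kappa$-derivative of $F[g_{-\lambda(\kappa)}\phi(\kappa)]$ cancel. Hence $\phi(\kappa)=g_{\lambda(\kappa)}\phi$, and
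\begin{equation}
\dot\lambda^b=T_\lambda\Theta'^b=\Theta'^b+\lambda^a\,s_a\Theta'^b+O(\lambda^2),\qquad\lambda(0)=0. \label{ode}
\end{equation}
Conversely, by (\ref{chain}), every solution of (\ref{ode}) gives a solution of (\ref{flow}).

At a fixed configuration, expand (\ref{ode}) in the number of Grassmann generators. Since $\lambda$ has no body, each order obeys a linear system whose matrix is the body of $s_a\Theta'^b$ and whose source involves only lower orders. So (\ref{ode}) has a unique solution on $[0,1]$, and it depends smoothly on the configuration.

Applying $s_a$ to (\ref{ode}) and using (\ref{chain}), we find $\dot M_a{}^b=M_a{}^c\,T_\lambda(s_c\Theta'^b)$. Therefore
\begin{equation}
\frac{d}{d\kappa}\det M_\lambda=\det M_\lambda\;T_\lambda(s_a\Theta'^a). \label{liou}
\end{equation}
Thus $\lambda(\kappa)$ is admissible, and (\ref{Jflow}) equals (\ref{J}).

For the opposite direction, let $\lambda$ be admissible and set
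\begin{equation}
\lambda(\kappa)=\kappa\,\sigma_\kappa\lambda,\qquad \Theta'^a(\kappa)=T_{\lambda(\kappa)}^{-1}\dot\lambda^a(\kappa). \label{path}
\end{equation}
Equation (\ref{scale}) gives $M_{\lambda(\kappa)}=\sigma_\kappa M_\lambda$, which is invertible for all $\kappa\in[0,1]$. Hence $\Theta'(\kappa)$ is well defined, (\ref{ode}) holds, and $\lambda(1)=\lambda$. We have proved the following equivalence.

\begin{theorem}\label{t1}
Assume (A1) and (A2). Every FFBRST flow exists on $[0,1]$ and equals an admissible one-step transformation, with the same Jacobian. Every admissible one-step transformation is the endpoint of an FFBRST flow, namely (\ref{path}).
\end{theorem}

\subsection{Infinitesimal parameters independent of $\kappa$}

Now suppose that $\Theta'$ has no explicit $\kappa$-dependence, as in \cite{um}. Take $N=1$ and write $E(z)=(e^z-1)/z$. Then (\ref{ode}) gives the formula of \cite{jm},
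\begin{equation}
\lambda=\Theta' E(s\Theta'),\qquad 1+s\lambda=e^{s\Theta'}. \label{auto}
\end{equation}
We determine which admissible $\lambda$ have this form.

Using the path (\ref{path}), define
\begin{equation}
\Theta_0=\int_0^1d\kappa\,\frac{\dot\lambda(\kappa)}{1+s\lambda(\kappa)},\qquad f=s\Theta_0 .
\end{equation}
Then $e^f=1+s\lambda$. No other $s$-exact functional has this exponential. For if $h$ is exact and $e^h=1$, then $\sigma_th$ is independent of $t$, and it vanishes at $t=0$ by (\ref{scale}). It follows that (\ref{auto}) forces $s\Theta'=f$, so that $\lambda$ is a multiple of $E(f)$.

Conversely, let $\lambda=\eta E(f)$ with $\eta$ odd, and put $h=f-s\eta$. Then $sh=0$ and $hE(f)=e^f-1-s\lambda=0$. Write $E(z)=1+zE_2(z)$ with $E_2$ entire, so that $h=-hfE_2(f)$. The parameter
\[
\Theta'=\eta-\Theta_0\,h\,E_2(f)
\]
satisfies $s\Theta'=s\eta+h=f$ and $\Theta'E(f)=\lambda$, as required.

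Finally, for any admissible $\lambda$ put $\lambda_1=\Theta_0E(f)$ and $\chi=\lambda-\lambda_1$. Then $s\chi=0$, so $\lambda_1*\chi=\lambda$. By (\ref{auto}), $\lambda_1$ is generated by $\Theta'=\Theta_0$ and $\chi$ is generated by $\Theta'=\chi$. We summarize these findings.

\begin{theorem}\label{t2}
Let $N=1$, let $\lambda$ be admissible, and let $f$ be the unique exact functional with $e^f=1+s\lambda$. Then $\lambda$ is generated by a $\kappa$-independent $\Theta'$ if and only if $\lambda=\eta E(f)$ for some odd functional $\eta$. In every case $T_\lambda$ is a product of two flows with $\kappa$-independent parameters.
\end{theorem}

The condition is automatic when $E(f)$ is invertible, for instance for real $f$ or for formal power series in $\lambda$. Sec.~V gives an example in which it fails.

\section{Actions connected by FFBRST transformations}

\subsection{General solution of the compensation equation}

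Let $\lambda(\kappa)$ and $\Theta'(\kappa)$ be related by (\ref{ode}), and let $w_\kappa$ be any $\kappa$-dependent functional. We have $s_a(\Theta'^aw)=(s_a\Theta'^a)w-\Theta'^as_aw$. Together with (\ref{chain}) and (\ref{liou}), this gives
\begin{equation}
\frac{d}{d\kappa}\big(\lambda(\kappa)\cdot w_\kappa\big)=\lambda(\kappa)\cdot\big(\dot w_\kappa-s_a(\Theta'^aw_\kappa)\big). \label{transport}
\end{equation}

We first use this to rewrite the compensation equation. Consider the path $\kappa\lambda$ as a formal power series in $\kappa$. It is then admissible, and $\Theta'=T_{\kappa\lambda}^{-1}\lambda$. For a functional $u$ of either parity, put
\[
W_\kappa(u)=T_{\kappa\lambda}^{-1}\big(u\det M_{\kappa\lambda}\big),
\]
so that $(\kappa\lambda)\cdot W_\kappa(u)=u$ and $W_0(u)=u$. Since $\Theta'^aW_\kappa(u)=W_\kappa(\lambda^au)$, Eq.~(\ref{transport}) gives $\dot W_\kappa(u)=s_aW_\kappa(\lambda^au)$. Iterating this determines all Taylor coefficients:
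\[
W_\kappa(u)=\sum_{k=0}^N\frac{\kappa^k}{k!}\,s_{a_1}\cdots s_{a_k}\big(\lambda^{a_k}\cdots\lambda^{a_1}u\big).
\]
The identity $T_{\kappa\lambda}W_\kappa(u)=u\det M_{\kappa\lambda}$ is now polynomial in $\kappa$, so we may set $\kappa=1$. For admissible $\lambda$ we obtain
\begin{equation}
\lambda\cdot w=w'\quad\Longleftrightarrow\quad
w=w'+s_a(\lambda^aw')+\tfrac12\,s_as_b(\lambda^b\lambda^aw')+\cdots, \label{inv}
\end{equation}
where the sum has $N+1$ terms. This is an odd analogue of Abhyankar's form of the Lagrange inversion formula \cite{bcw}. It shows that connected weights differ by a sum of exact terms.

For the converse, suppose that $w-w'=s_a\rho^a$. Following Moser \cite{moser}, we join $w'$ to $w$ by a path of weights. The straight line may pass through non-invertible functionals, so we take instead
\begin{equation}
\rho^a(\kappa)=\kappa\,w'\,\sigma_\kappa(\rho^a/w'),\qquad w_\kappa=w'+s_a\rho^a(\kappa). \label{moserpath}
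\end{equation}
Clearly $w_0=w'$ and $w_1=w$. Products of two odd functionals have no body. Writing $\simeq$ for equality of bodies and using (\ref{scale}), we get
\[
w_\kappa\simeq w'\big(1+\sigma_\kappa s_a(\rho^a/w')\big)\simeq w'\,\sigma_\kappa(w/w').
\]
Hence $w_\kappa$ is invertible for every $\kappa\in[0,1]$, and we may define
\begin{equation}
\Theta'^a(\kappa)=\dot\rho^a(\kappa)/w_\kappa . \label{sol}
\end{equation}
With this parameter the right side of (\ref{transport}) vanishes. So $\lambda(\kappa)\cdot w_\kappa=w'$ for all $\kappa$, and in particular $\lambda(1)\cdot w=w'$. This solves the compensation equation.

\begin{theorem}\label{t3}
Assume (A1) and (A2). Two weights $w,w'$ are connected if and only if $w-w'=s_a\rho^a$ for some odd functionals $\rho^a$. The flow (\ref{sol}) then takes $w$ to $w'$. In particular, taking $w=1$, the possible Jacobians are exactly the invertible functionals of the form $1+s_a\rho^a$.
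\end{theorem}

Neither weight has to be invariant. The condition is linear in $e^{iS}$ rather than in $S$, and for local actions this has strong consequences.

\subsection{Local actions}

A functional is \emph{local} if it is the integral of a smooth function of the fields and finitely many derivatives, which has no explicit $x$-dependence and vanishes at $\phi=0$. Local functionals are translation invariant, and additive on configurations with disjoint supports. Each $s_a$ maps local functionals to local functionals. Omitting constants from the actions loses nothing, since connected weights agree at $\phi=0$ by (\ref{scale}) and (\ref{inv}).

Let $S\ne S'$ be connected local actions. We show that $s_1S,\dots,s_NS$ are linearly dependent. The product $s_1\cdots s_N$ annihilates every exact term, so (\ref{inv}) implies
\begin{equation}
s_1\cdots s_N\,e^{iS}=s_1\cdots s_N\,e^{iS'}. \label{top}
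\end{equation}
The left side is $Pe^{iS}$, where
\[
P=i^N(s_1S)\cdots(s_NS)+\text{products of fewer than $N$ local functionals}.
\]
Similarly the right side is $P'e^{iS'}$. With $\Delta=S-S'$ we have $Pe^{i\Delta}=P'$.

Choose $2N+1$ configurations $\Phi_j$ with disjoint supports and disjoint sets of Grassmann generators. Evaluate the last equation on $\sum_jn_j\Phi_j$ with $n_j\in\{0,1\}$. Every local functional becomes linear in the $n_j$, so $P$ and $P'$ become polynomials of degree at most $N$. Writing $\Delta_j=\Delta[\Phi_j]$, we obtain
\begin{equation}
P(n)\exp\Big(i\sum_{j>N}n_j\Delta_j\Big)=P'(n)\exp\Big(-i\sum_{j\le N}n_j\Delta_j\Big). \label{replica}
\end{equation}
Let $\nabla_j$ be the value at $n_j=1$ minus the value at $n_j=0$, and apply $\nabla_1\cdots\nabla_{2N+1}$ to (\ref{replica}).

The right side has degree at most $N$ in the last $N+1$ variables, so it is annihilated. On the left, $\nabla_1\cdots\nabla_NP$ is the coefficient of $n_1\cdots n_N$. This coefficient is independent of the other variables and comes only from the leading term of $P$. Since the $s_aS$ are odd, the result is
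\begin{equation}
\Big(\sum_{\pi}{\rm sgn}(\pi)\,(s_{\pi(1)}S)[\Phi_1]\cdots(s_{\pi(N)}S)[\Phi_N]\Big)\prod_{j=N+1}^{2N+1}\big(e^{i\Delta_j}-1\big)=0, \label{key}
\end{equation}
where $\pi$ runs over the permutations of $1,\dots,N$.

Suppose that the $s_aS$ were linearly independent. Then the vectors with components $\ell\big((s_aS)[\Phi]\big)$ would span $\mathbb C^N$, as $\Phi$ runs over configurations and $\ell$ over linear forms on their Grassmann algebras. So we could choose pairs $(\Phi_j,\ell_j)$, $j\le N$, with
\[
\det\big[\ell_j\big((s_aS)[\Phi_j]\big)\big]\ne0 .
\]
Next, there is a configuration $\Phi$ with $e^{i\Delta[\Phi]}\ne1$. Otherwise $\Delta[t\Phi]$ would be independent of $t$ for every $\Phi$, and $\Delta$ would vanish. For $j>N$ take $\Phi_j$ to be a copy of $\Phi$, and choose $\ell_j$ with $\ell_j(e^{i\Delta_j}-1)=1$.

Translating the $\Phi_j$ and renaming their generators makes them disjoint without changing these numbers. The linear form $\ell_1\otimes\cdots\otimes\ell_{2N+1}$ then takes the left side of (\ref{key}) to the nonzero determinant above. This contradiction proves the next result.

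\begin{theorem}\label{t4}
If a local action $S$ is connected to a different local action, then $c^as_aS=0$ for some nonzero $c\in\mathbb C^N$.
\end{theorem}

The theorem also covers singular parameters that are smooth and admissible only on a dense open set of configurations. Equation (\ref{top}) then holds on that set, and hence everywhere by continuity.

For $N=1$, no FFBRST transformation takes a local action with broken BRST symmetry to another local action in the same fields. This applies to YM theory with a gluon mass term and to the local Gribov-Zwanziger action \cite{zwan}, each with its standard BRST operator. The nonlocality of the transformed Gribov-Zwanziger actions in \cite{ll2,resh2} therefore cannot be removed by a better choice of parameter.

\section{The YM theory}

We take a compact gauge group, absorb the coupling into the Lie bracket, and write a dot for the invariant scalar product. The BRST and anti-BRST transformations are
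\begin{align}
sA_\mu&=D_\mu C,& sC&=-\tfrac12[C,C],& s\bar C&=B,& sB&=0,\nonumber\\
\bar sA_\mu&=D_\mu\bar C,& \bar s\bar C&=-\tfrac12[\bar C,\bar C],& \bar sC&=-B-[\bar C,C],& \bar sB&=-[\bar C,B]. \label{ym}
\end{align}

\subsection{A transformation that needs two flows}

Use $s$ alone, with a non-Abelian gauge group. The $R_\xi$ action is the classical action plus $s\int\bar C\cdot(\partial^\mu A_\mu+\frac\xi2B)$. For real $\delta\xi\ne0$, define
\begin{equation}
\Theta'=\frac{\delta\xi}{2i}\int\bar C\cdot B,\qquad f=s\Theta'=\frac{\delta\xi}{2i}\int B^2,\qquad
\chi=s\int(\partial^\mu A_\mu)\cdot[\bar C,\bar C].
\end{equation}
The parameter compared in \cite{ll,um} is $\Theta'E(f)$. Consider instead
\begin{equation}
\lambda=\Theta'E(f)+\chi .
\end{equation}
It is Lorentz invariant, has ghost number $-1$, and satisfies $1+s\lambda=e^f$. So it is admissible and has the same Jacobian $e^{-f}$, which changes $\xi$ to $\xi+\delta\xi$.

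Now take $C=0$ and numerical fields $A,B$ with $\int B^2=4\pi/|\delta\xi|$ and $[\partial^\mu A_\mu,B]\not\equiv0$. At such a configuration $E(f)=0$, while
\[
\lambda=2\int[\partial^\mu A_\mu,B]\cdot\bar C
\]
is nonzero for suitable $\bar C$. Thus $\lambda$ is not a multiple of $E(f)$. Distinct parameters give distinct transformations, because $T_\lambda\bar C=\bar C+\lambda B$. By Theorem \ref{t2}, this transformation between $R_\xi$ gauges is not a single flow with a $\kappa$-independent parameter, and the number two in that theorem is optimal.

\subsection{Classification of connected local actions}

To treat all $N\ge2$ together we use superfields, in the manner of \cite{bt}. Let $A$ stand for the gauge and matter fields, and $A^U$ for their gauge transform by $U$. Introduce
\[
U(\theta)=\exp\sum_{I\ne\emptyset}\theta^Iu_I(x),
\]
where $I$ runs over subsets of $\{1,\dots,N\}$ and the $u_I$ are Lie algebra valued fields of parity $|I|$. The ghosts are $C_a=u_{\{a\}}$. Define
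\begin{equation}
g_\epsilon\big(A,\,U(\theta)\big)=\big(A^{U(\epsilon)},\,U(\epsilon)^{-1}U(\epsilon+\theta)\big). \label{super}
\end{equation}
Substitution gives $g_{\epsilon'}g_\epsilon=g_{\epsilon+\epsilon'}$, so the generators $s_a$ anticommute. For $N=2$ this is (\ref{ym}) up to a local redefinition of $B$. For $N=3,4$ the field content is that of the irreducible multiplets in \cite{resh}.

The rescaling $\theta^a\to t_a\theta^a$ multiplies $u_I$ by $\prod_{a\in I}t_a$, and it gives $s_bF$ one more factor $t_b$ than $F$. Hence (A2) holds with $\nu(u_I)=|I|$ and $\nu(A)=0$. We call an action \emph{neutral} if it is invariant under these rescalings whenever $t_1\cdots t_N=1$. For $N=2$ this means ghost number zero.

Fix a nonempty subset $K\subset\{1,\dots,N\}$, and allow transformations built from the $s_a$ with $a\in K$. Ordinary FFBRST transformations correspond to $N=2$ and $K=\{1\}$. Let $S\ne S'$ be connected, neutral and local. Theorem \ref{t4} gives $\sum_{a\in K}c^as_aS=0$ with $c\neq0$. The terms of this sum scale with the distinct characters $t_a$, so they vanish separately. After relabelling, we may assume $s_1S=0$.

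Make the local, invertible change of variables
\[
U(\theta)=e^{\theta^1C_1}e^{v(\theta)},\qquad v(\theta^1,0,\dots,0)=0 .
\]
For $\epsilon$ in the first direction, (\ref{super}) replaces $U$ by
\[
e^{-\epsilon C_1}e^{(\epsilon+\theta^1)C_1}\,e^{v(\theta^1+\epsilon,\theta^2,\dots)}.
\]
The product of the first two factors depends only on $\theta^1$ and equals $1$ at $\theta^1=0$. So $A$ and $C_1$ transform among themselves, and $v$ is simply translated. The components of $v$ therefore form doublets $(y,s_1y)$.

Let $k$ be the odd derivation, commuting with $\partial_\mu$, that sends each $s_1y$ to $y$ and annihilates the other fields. Then $s_1k+ks_1$ counts the components of $v$. Let $r_t$ be the rescaling $v\to tv$, which commutes with $s_1$. Since $s_1S=0$,
\begin{equation}
S=r_0S+s_1\psi,\qquad \psi=\int_0^1\frac{dt}{t}\,r_t\,kS .
\end{equation}
The integral converges because $kS$ is at least linear in $v$, and $\psi$ is local.

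The functional $r_0S$ is neutral and depends only on $A$ and $C_1$. We can choose $t_1$ freely and compensate with $t_2$, so it does not depend on $C_1$. Thus $r_0S=\sigma_0S\equiv S_0[A]$, and $s_1S_0=0$ says that $S_0$ is invariant under infinitesimal gauge transformations.

The same argument gives $S'=S_0'+s_b\psi'$ for some $b\in K$. Applying $\sigma_0$ to (\ref{inv}) gives $e^{iS_0}=e^{iS_0'}$. As in the proof of Theorem \ref{t4}, this implies $S_0=S_0'$.

Conversely, for gauge invariant $S_0$ and any fixed $a\in K$,
\begin{equation}
e^{i(S_0+s_a\psi)}-e^{iS_0}=s_a\big(i\psi\,E(is_a\psi)\,e^{iS_0}\big)\qquad\text{(no sum on $a$)}.
\end{equation}
By Theorem \ref{t3}, all these actions are connected to $S_0$, and hence to one another. This completes the classification.

\begin{theorem}\label{t5}
In YM theory with the multiplet (\ref{super}), let $S\ne S'$ be neutral local actions. They are connected by a transformation built from the $s_a$, $a\in K$, if and only if
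\[
S=S_0+s_a\psi,\qquad S'=S_0+s_b\psi'
\]
for single indices $a,b\in K$, local functionals $\psi,\psi'$, and one gauge invariant local action $S_0[A]$.
\end{theorem}

For $N=2$ this answers the question about the extra contributions of \cite{mr2} in the local case. Starting from a BRST-antiBRST invariant local action, a nonzero local contribution of ghost number zero can be produced exactly when it has the form $s\psi$ or $\bar s\bar\psi$.

A sum of the two forms cannot be produced in general. For example, let
\begin{equation}
S=S_0+s\int\bar C\cdot(n^\mu A_\mu)+\bar s\int C\cdot(m^\mu A_\mu),
\end{equation}
with nonzero constant vectors $n$ and $m$. The parts of $\bar sS$ and $sS$ that are quadratic in the fields are
\[
2\int B\cdot n^\mu\partial_\mu\bar C\qquad\text{and}\qquad-2\int B\cdot m^\mu\partial_\mu C .
\]
They are linearly independent, so $S$ is connected to no other local action. Yet either of the two added terms alone can be generated from $S_0$.

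\section{Conclusions}

We have compared the flow and one-step formulations of field-dependent BRST transformations for all parameters and all $N$. They are equivalent when the infinitesimal parameter may depend on $\kappa$. For $\kappa$-independent parameters the equivalence proposed in \cite{um} needs an extra condition, which we found exactly for $N=1$.

We have also determined what these transformations can do. Their orbits are the classes of weights modulo exact terms. For local actions of YM theory that are neutral under ghost rescalings, additional differentials produce only gauge fixings that are exact under one of them.

Our results are identities between integrands, and we have not addressed the convergence or renormalization of the path integral. We have assumed that the differentials anticommute off shell, so open gauge algebras are not covered. For $N\ge2$, the number of $\kappa$-independent flows needed to reach a given transformation remains open.

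\end{document}
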